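\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newenvironment{thmenum}
 {\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}\begin{enumerate}}
 {\end{enumerate}}

\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\PGO}{PGO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SK}{SK}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\an}{\mathrm{an}}
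\newcommand{\qform}[1]{{\langle{#1}\rangle}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}

\begin{document}

\title[Infinite Whitehead groups]{Infinite Whitehead Groups Over Function
Fields of Complex Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove: (1) If the Kneser-Tits conjecture fails for a group of classical
type or with Tits index $E_{8,1}^{91}$ over the function field of a complex
variety, then the Whitehead group is infinite over a finite extension of that
field. In particular, there are groups of type $E_8$ with infinite Whitehead
group over such fields. (2) For every integer $n$ that is not square-free,
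there is a division algebra of degree $n$ with infinite $\SK_1$ over the
function field of a fourfold over $\overline{\QQ}$. (3) There is a reductive
group of rank~$3$ with infinitely many $R$-equivalence classes over the
function field of a threefold over $\overline{\QQ}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent
The Kneser-Tits conjecture concerns an isotropic, simply connected,
absolutely almost simple group $G$ over a field $K$ and the subgroup $G(K)^+$
generated by its root groups. It asserts that the \emph{Whitehead group}
\[
W(K,G)=G(K)/G(K)^+
\]
is trivial. If $G=\SL_2(D)$ for a central division algebra $D$, then
$W(K,G)=\SK_1(D)$, and Platonov \cite{platonov} showed that this group need
not vanish. In general, $W(K,G)$ is the group $G(K)/R$ of $R$-equivalence
classes \cite[7.2]{gille}. It has been an open question whether the conjecture
is at least true up to finite index, and more generally whether $G(K)/R$ is
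finite for every reductive group $G$, when $K$ is finitely generated over a
prime field or over an algebraically closed field; see \cite{ct} and
\cite{gille} for background. We give a negative answer for the second class
of fields.

For a quadratic form $q$ of even dimension over $K$, we write $G(q)$ for the
group of its similarity factors. We write $\Hyp(q)$ for the subgroup generated
by the squares and by the norms from the finite extensions that make $q$
hyperbolic.

Our first two theorems say that over function fields of complex varieties, one
nontrivial class gives rise to infinitely many.

\begin{theorem}\label{thm:W}
Let $F$ be a finitely generated extension of $\CC$. Let $G$ be an isotropic,
simply connected, absolutely almost simple $F$-group that is of classical type
or has Tits index $E_{8,1}^{91}$. If $W(F,G)\ne1$, then $W(K,G)$ is infinite
for some finite extension $K/F$.
\end{theorem}

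\begin{theorem}\label{thm:q}
Let $F$ be a finitely generated extension of $\CC$ and let $q$ be a quadratic
form over $F$ of even dimension and trivial discriminant. If $G(q)\ne\Hyp(q)$,
then $G(q_K)/\Hyp(q_K)$ is infinite for some finite extension $K/F$.
\end{theorem}

Parimala, Tignol and Weiss \cite{PTW} proved that $G(q)=\Hyp(q)$ for all
$12$-dimensional forms in $I^3K$ and that $W(K,G)=1$ for all groups with Tits
index $E_{8,2}^{66}$. Archita and Becher \cite{AB} found $14$-dimensional
forms in $I^3K$ for which the first equality fails. Their examples and our
theorems show that in dimension~$14$ not even finiteness survives.

\begin{corollary}\label{cor:E8}
Over the function field $K$ of a suitable complex variety, there are a
$14$-dimensional form $q\in I^3K$ and a group $G$ with Tits index
$E_{8,1}^{91}$ such that $G(q)/\Hyp(q)$ and $W(K,G)$ are infinite.
\end{corollary}

The next theorem provides examples of small dimension. It applies, in
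particular, to the field of algebraic numbers.

\begin{theorem}\label{thm:SK}
Let $k'$ be an algebraically closed field of characteristic~$0$.
\begin{thmenum}
\item For every positive integer $n$ that is not square-free, there are a
finitely generated extension $K/k'$ of transcendence degree~$4$ and a central
division $K$-algebra $A$ of degree $n$ such that $\SK_1(A)$ is infinite.
\item There are a finitely generated extension $K/k'$ of transcendence
degree~$3$ and a connected reductive $K$-group $H$ of absolute rank~$3$ such
that $H(K)/R$ is infinite.
\end{thmenum}
\end{theorem}

The condition on $n$ is necessary, by Wang's theorem that $\SK_1$ vanishes in
square-free degree \cite{draxl}. For $n=4$ our algebra is a biquaternion
algebra, and Rost's embedding of $\SK_1$ in $H^4(K,\ZZ/2)$ \cite[\S17]{BoI}
shows that no such example exists in transcendence degree~$3$. In~(ii), both
numbers are minimal: groups of rank at most~$2$ are rational
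\cite{voskresenskii}, and over function fields of surfaces $H(K)/R$ is finite
for every $H$ without factors of type $E_8$ \cite{CTGP}.

All three theorems come from one construction. In \S\ref{sec:R} we collect
some facts about $R$-equivalence. In \S\ref{sec:CM} we introduce a double
cover $B$ of a modular curve and an infinite set $\Sigma$ of CM points on it.
A non-archimedean annulus cuts $\Sigma$ into two halves, and no open subgroup
of the Galois group of the constants respects this partition. In
\S\ref{sec:rec} we construct a cover of $B$ that has a section over the
annulus and whose fibres over $\Sigma$ split any prescribed finite set of
symbol algebras. By Weil reciprocity, functions with divisor supported on
$\Sigma$ then yield infinitely many norm identities over a single function
field. In \S\S\ref{sec:SK}--\ref{sec:W} we turn these identities into rational
points of the groups in question.

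The Kneser-Tits conjecture is surveyed in \cite{gille}, where it is
established over global fields. Since then it has been proved for the indices
$E_{7,1}^{78}$ and $E_{8,2}^{78}$ \cite{ACP,thakur} and over fields of
cohomological dimension at most~$2$ \cite{cesnavicius}. For tori, $G(K)/R$ is
finite over all the fields in the question above \cite{CTS,CTGP}. Infinite
groups $\SK_1$ were found by Platonov \cite{platonov2}, but over fields that
are not of these kinds. Our method needs an infinite algebraic extension of
the constants, and it does not decide the question for fields finitely
generated over $\QQ$.

\medskip
\noindent{\sc Sources.}
Several ideas are borrowed from the theory of algebraic cycles. Schoen
\cite{schoen2}, building on Bloch and Esnault \cite{BE}, proved that certain
Chow groups modulo~$n$ are infinite by showing that no open subgroup of a
Galois group acts trivially on them; see also \cite{totaro,scavia}. The
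divisors in Lemma~\ref{lem:special} are the CM cycles of \cite{schoen1}.
Degeneration to $\Gm$ was used by Gabber \cite{gabber} to detect symbols on
products of elliptic curves. Proposition~\ref{prop:E8} adapts an argument of
Garibaldi reproduced in \cite[\S4]{PTW}.

\section{$R$-equivalence}\label{sec:R}

\noindent
Apart from residue fields, all fields have characteristic~$0$. Let $G$ be a
connected linear algebraic group over $K$. An element of $G(K)$ is
\emph{$R$-trivial} if it is the value at $1$ of a rational map
$\mathbf{A}^1_K\dashrightarrow G$ that takes the value $1$ at $0$. These
elements form a normal subgroup with quotient $G(K)/R$. This quotient is
functorial in $G$ and $K$ and commutes with directed unions of fields. For a
central simple algebra $A$ we have $\SL_1(A)(K)/R=\SK_1(A)$
\cite[\S18]{voskresenskii}.

If $k'$ and $K$ are extensions of an algebraically closed field $k$, we write
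$k'K$ for the field of fractions of $k'\otimes_kK$.

\begin{lemma}\label{lem:const}
The map $G(K)/R\to G(k'K)/R$ is injective.
\end{lemma}

\begin{proof}
A rational map over $k'K$ that joins $1$ to an element $g\in G(K)$ is defined
over $K(V)$ for some $k$-variety $V$. Since $V(k)$ is dense in $V_K$, we can
specialize it to a rational map over $K$ that joins $1$ to $g$.
\end{proof}

\begin{notation}\label{not:F}
Suppose that $F$ is finitely generated over $\CC$ and that finitely many
algebraic objects over $F$ are given. We can choose an algebraically closed
countable field $\kappa\subset\CC$ and a finitely generated extension
$F_0/\kappa$ such that $F=\CC F_0$ and the given objects are defined over
$F_0$. Let $t\in\CC$ be transcendental over $\kappa$ and let $k\subset\CC$ be
the algebraic closure of $\kappa(t)$. We embed $k$ in
$\bigcup_i\kappa((t^{1/i}))$, and hence $kF_0$ in
\[
\cP=\textstyle\bigcup_iF_0((t^{1/i})).
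\]
Let $\Omega$ be the algebraic closure of $kF_0$ in $\cP$. It is henselian for
the $t$-adic absolute value, and $F_0$ is algebraically closed in it. Every
nonzero element algebraic over $F_0$ has absolute value~$1$.
\end{notation}

If $K$ is a finite extension of $kF_0$, then $\CC K$ (formed over $k$) is a
finite extension of $F$. By Lemma~\ref{lem:const}, it therefore suffices to
produce $R$-equivalence classes over finite extensions of $kF_0$.

For a reductive $F_0$-group $G$, Gille's specialization theorem \cite{gille2}
says that the map $G(F_0)/R\to G(F_0((t)))/R$ is bijective, and that its
inverse sends a point of $G(F_0[[t]])$ to its value at $t=0$. Consequently
\begin{equation}\label{eq:inj}
G(F_0)/R\to G(\cP)/R\quad\text{and}\quad G(F_0)/R\to G(\Omega)/R
\quad\text{are injective.}
\end{equation}

\begin{lemma}\label{lem:grow}
Let $G$ be a connected reductive group over a finitely generated extension $F$
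of $\CC$. If $G(F)/R$ is finite and nontrivial, then $|G(F')/R|>|G(F)/R|$ for
some finite extension $F'/F$.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_u$ represent the classes, and choose $F_0$ as in \ref{not:F}
so that they lie in $G(F_0)$. Since $u\ge2$, we have $F_0\ne\kappa$. By
Bertini's theorem there is a smooth geometrically integral curve $Y$ in $G$,
defined over $F_0$, that passes through $g_1$ and $g_2$. Choose $f\in F_0(Y)$
with simple zeros at these two points. The group $F_0^\times/\kappa^\times$ is
infinite, so after multiplying $f$ by an element of $F_0^\times$ we can assume
that $f$, on the projective model of $Y$, has no branch value in
$\kappa^\times$. A finite extension of $\kappa(f)$ inside $F_0(Y)$ is then
unramified outside $0$ and $\infty$, so it has the form $\kappa(f^{1/i})$.
Since $f$ has a simple zero, $i=1$.

We identify $t$ with $f$. By the last paragraph,
$K=k\otimes_{\kappa(t)}F_0(Y)$ is a field. It is finite over $kF_0$, and
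expansion at $g_1$ and at $g_2$ gives two $kF_0$-embeddings of $K$ in $\cP$.
They send the class of the generic point $g\in G(K)$ of $Y$ to the classes of
$g_1$ and $g_2$, respectively. By \eqref{eq:inj}, the elements
$g,g_1,\dots,g_u$ are pairwise inequivalent over $K$. We can take $F'=\CC K$.
\end{proof}

\section{CM points on a double cover of a modular curve}\label{sec:CM}

\noindent
We fix an integer $N\ge5$ and a primitive $N$th root of unity $\zeta$, and we
use $\zeta$ to identify $\ZZ/N$ with $\mu_N$. The Kummer class of a unit $a$
in $H^1(-,\ZZ/N)$ is written $(a)$. Thus $(a)\cup(b)$ is the class of the
symbol algebra $(a,b)_N$.

Let $X$ be the modular curve $X_1(N)$ over $\ZZ[1/N,\zeta]$; see \cite{DR}. It
is smooth and projective with geometrically connected fibres, its cusps are
disjoint sections, and it carries a universal generalized elliptic curve with
a point $\tau$ of order $N$. Let $\cE'$ be the smooth locus of that curve, let
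$\cE=\cE'/\langle\tau\rangle$ and let
\[
\alpha\in H^1(\cE,\ZZ/N)
\]
be the class of the torsor $\cE'\to\cE$. We denote by $\infty$ the cusp at
which the fibre of $\cE'$ is $\Gm$ and $\tau=\zeta$. Over this cusp, the
torsor is the $N$th power map of $\Gm$. On an elliptic fibre $E$ of $\cE$ over
an algebraically closed field, $\alpha$ corresponds to a surjective
homomorphism $\alpha_E\colon E[N]\to\ZZ/N$.

\begin{definition}\label{def:special}
A non-cuspidal point $P$ of $X$ over an algebraically closed field $k$ is
\emph{special} if there are an endomorphism $\psi$ of $E=\cE_P$ and a basis
$\epsilon_1,\epsilon_2$ of $E[N]$ such that
\[
\alpha_E(\epsilon_1)=0,\qquad\alpha_E(\epsilon_2)=1,\qquad
\psi(\epsilon_1)=0,\qquad\psi(\epsilon_2)=\epsilon_1.
\]
\end{definition}

\begin{lemma}\label{lem:special}
The following hold:
\begin{thmenum}
\item There are infinitely many special points, and their $j$-invariants are
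algebraic integers.
\item If $P\in X(k)$ is special, $L$ is a field containing $k$ and
$w,w'\in\cE_P(L)$, then $w^*\alpha\cup w'^*\alpha=0$ in $H^2(L,\ZZ/N)$.
\end{thmenum}
\end{lemma}

\begin{proof}
The endomorphism $\psi$ is not an integer, so $E$ and $\cE'_P$ have complex
multiplication, and their $j$-invariants are algebraic integers. For $i\ge1$
let $\omega=\sqrt{-Ni}$. The curve $\CC/(N\ZZ+\ZZ\omega)$ with the point
$\tau=1$ defines a special point: we have $E=\CC/(\ZZ+\ZZ\omega)$, and we can
take $\psi=\omega$, $\epsilon_1=\omega/N$ and $\epsilon_2=1/N$. This
proves~(i).

Pull the Poincar\'e bundle on $E\times E$ back along $1\times\psi$. Its first
Chern class modulo $N$ lies in $H^1(E,\ZZ/N)\otimes H^1(E,\ZZ/N)$. Up to sign,
it is the bilinear form on $E[N]$ given in terms of the Weil pairing by
\[
(u,v)\mapsto\langle u,\psi(v)\rangle
=\langle\epsilon_2,\epsilon_1\rangle^{\alpha_E(u)\alpha_E(v)}.
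\]
Hence $p_1^*\alpha\cup p_2^*\alpha\in H^2(E\times E,\ZZ/N)$ is the Chern class
of a line bundle. Its pull-back to $\Spec L$ is therefore zero.
\end{proof}

We choose rational functions $x$ and $h$ on $X$ over $\QQ(\zeta)$ as follows:
$x$ has a simple zero at $\infty$, the only pole of $h$ is $\infty$, the order
$m$ of this pole is odd, and $x^mh$ takes the value $1$ at $\infty$.

\begin{notation}\label{not:k}
Let $k_0$ be a field with an absolute value, and let $\pi\in k_0$, as in one
of the following two cases.
\begin{itemize}
\item[(A)] $k_0=\kappa(t)$ with $\kappa$ algebraically closed, the absolute
value is $t$-adic and $\pi=t$.
\item[(B)] $k_0=\QQ(\zeta)$, the absolute value is $p$-adic and $\pi=p$. Here
$p\nmid2N$ is a prime so large that, over the valuation ring, $x$ is a local
equation of the section $\infty$, the function $h$ is regular off this
section, and $x^mh$ is regular along it.
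\end{itemize}
Let $k$ be an algebraic closure of $k_0$, with a fixed extension of the
absolute value.
\end{notation}

Analytic spaces are those of Berkovich \cite{berkovich}, taken over the
completion of the ground field. A \emph{valued extension} of $k$ is a field
with an absolute value extending that of $k$. We shall often use the fact
that a henselian valued extension $L$ is algebraically closed in its
completion $\hat L$.

Let $U\subset X^\an$ be the set of points with the same reduction as $\infty$.
The function $x$ identifies $U$ with the open unit disc. We have
$|h|=|x|^{-m}$ on $U$ and $|h|\le1$ outside $U$. The disc $U$ contains no
other cusp and, by Lemma~\ref{lem:special}(i), no special point.

Let $B$ be the smooth projective $k_0$-curve that is the double cover of $X$
given by
\[
y^2=1-\pi^{2m}h,
\]
let $s=x/\pi$ and let
\[
\cA=\{\,|\pi|^{2m}<|1-y|<1\,\}\subset B^\an .
\]
On $\cA$ we have $|1+y|=1$, and hence $|1-y|=|\pi^{2m}h|$. Thus $\cA$ maps to
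the annulus $|\pi|^2<|x|<1$ in $U$. This map is an isomorphism, with inverse
given by the binomial series for $y$. So $s$ identifies $\cA$ with the annulus
$|\pi|<|s|<|\pi|^{-1}$, and
\begin{equation}\label{eq:y}
|1-y|=|\pi|^m|s|^{-m}\quad\text{on $\cA$.}
\end{equation}
Above each special point $P\in X(k)$ lie two points $P^+$ and $P^-$ of $B(k)$,
which we label so that $|y(P^\pm)\mp1|\le|\pi|^{2m}$. Let $\Sigma$ be the set
of all these points. It is disjoint from $\cA$. It is stable under
$\Gal(k/k_0)$, although the labels depend on the absolute value.

\begin{definition}\label{def:N}
Let $\cN$ be the group of all $c\in k(B)^\times$ whose order at every point
outside $\Sigma$ is divisible by $N$. For $c\in\cN$, we set
\[
e(c)=-\sum_{P\text{ special}}\ord_{P^+}(c)\in\ZZ/N .
\]
\end{definition}

Let $L$ be a henselian valued extension of $k$. For $r\in L$ with $|r|=1$, let
$b(r)$ be the point of $\cA$ at which $s=r$. It is defined over $\hat L$ and
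algebraic over $L$, so $b(r)\in B(L)$. Its description shows that $b$ commutes
with isometric $k$-embeddings of fields.

\begin{proposition}\label{prop:wind}
If $c\in\cN$ has neither a zero nor a pole at $b(r)$, then
\[
c\bigl(b(r)\bigr)\in r^{e(c)}L^{\times N}.
\]
\end{proposition}

\begin{proof}
The function $c$ has finitely many zeros and poles in $\cA$, all of order
divisible by $N$. After division by the $N$th power of an element of $k(s)$ it
becomes a unit on $\cA$, hence of the form $\gamma s^i(1+u)$ with
$\gamma\in\hat k^\times$ and $|u|<1$ on $\cA$. Since $|N|=1$, we obtain
$c=s^ig^N$ with $g$ meromorphic on $\cA$. Thus $c(b(r))/r^i$ is an $N$th power
in $\hat L$, and so in $L$. It remains to show that $i\equiv e(c)\bmod N$.

On a concentric subannulus without zeros or poles of $c$, the function $|c|$
is a constant multiple of $|s|^j$ for some $j\equiv i\bmod N$. The map
$y\colon B\to\mathbf{P}^1$ has degree $m$, and by \eqref{eq:y} our subannulus
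is the full preimage of an annulus centered at $y=1$. Let $c_0\in k(y)$ be the
norm of $c$. On the latter annulus, $|c_0|$ is a constant multiple of
$|s|^{mj}$, that is, of $|1-y|^{-j}$. Therefore $-j$ is the number of zeros
minus the number of poles of $c_0$ in the disc that this annulus surrounds.
The preimage of that disc contains every $P^+$ and no $P^-$. Hence
$-j\equiv\sum_P\ord_{P^+}(c)\bmod N$.
\end{proof}

For a finite set $S\subset B(k)$ containing $b(1)$, let $\cN_S$ be the group
of all $c\in\cN$ that have no zero or pole in $S$ and satisfy $c(b(1))=1$.

\begin{proposition}\label{prop:galois}
Let $k_1\subset k$ be a finite extension of $k_0$ such that $S\subset B(k_1)$.
Then there exist $c\in\cN_S$ and $\sigma\in\Gal(k/k_1)$ such that
$e(\sigma c)=e(c)+1$.
\end{proposition}

\begin{proof}
Enlarging $k_1$, we can assume that $B(k_1)$ contains a point $P_0^+\notin S$
with $P_0$ special. We claim that there is a special point $P$, not in the
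image of $S$, such that $P^+$ is not rational over $k_1(P)$. Granting this,
choose $\sigma\in\Gal(k/k_1)$ with $\sigma P^+=P^-$. The group of $k$-points
of the Jacobian of $B$ is divisible, so there is a function $c$ with
\[
\dv(c)=P^+-P_0^++N\mathfrak r
\]
for some divisor $\mathfrak r$. We can move $\mathfrak r$ away from $S$ and
scale $c$ so that $c\in\cN_S$. Then $e(c)=0$ and $e(\sigma c)=1$.

We prove the claim first in case~(A). Here the special points are rational
over $\kappa$, and $P^+$ generates the field
$\kappa(t)\bigl(\sqrt{1-h(P)t^{2m}}\bigr)$. Infinitely many different
quadratic extensions of $\kappa(t)$ arise in this way, and only finitely many
lie in $k_1$.

Now suppose that we are in case~(B), so that $k_1$ is a number field. Let
$Y\subset X_{k_1}$ be the complement of the cusps, the branch points of $B$
and the image of $S$. Let $Y'\to Y$ parametrize the points
$\epsilon_2\in E[N]$ with $\alpha_E(\epsilon_2)=1$. This is a $\ZZ/N$-torsor,
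on which $1$ acts by adding the element $\epsilon_1\in\ker\alpha_E$ with
$\langle\epsilon_2,\epsilon_1\rangle=\zeta$. The curve $Y'$ is an open subset
of the modular curve $X(N)$, so it is geometrically connected. The map
$X(N)\to X$ is branched only at cusps. Since $m$ is odd, $B\to X$ is branched
at a zero of $1-\pi^{2m}h$, and such a zero lies in $U\setminus\{\infty\}$, so
it is not a cusp. Hence $Y'\times_XB\to Y$ is a geometrically connected Galois
cover with group $\ZZ/N\times\ZZ/2$.

Let $l$ be a large prime that splits completely in $k_1$, and embed $k_1$ in
$\QQ_l$. By Weil's estimate, applied to a twist of the reduction of this
cover, some point $\bar P\in Y(\mathbb{F}_l)$ has Frobenius element $(1,1)$.
The Frobenius endomorphism $\varphi$ of $\bar E=\cE_{\bar P}$ then fixes
$\epsilon_1$ and sends $\epsilon_2$ to $\epsilon_2+\epsilon_1$. Its trace is
congruent to $2$ modulo $N$, hence nonzero, so $\bar E$ is ordinary. Thus
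$\bar E$ has a canonical lift $E$ over $\ZZ_l$, to which all its endomorphisms
lift \cite[Appendix]{messing}. The \'etale cover $\cE'_{\bar P}\to\bar E$ and
the point $\tau$ lift as well. We obtain a point $P\in Y(\QQ_l)$ that reduces
to $\bar P$. The lift $\psi$ of $\varphi-1$ shows that $P$ is special, and in
particular algebraic. The fibre of $B$ over $P$ has no $\QQ_l$-point, because
the fibre over $\bar P$ has no $\mathbb{F}_l$-point. So it has no point over
$k_1(P)$, and any $k_1$-embedding of $k_1(P)$ in $k$ gives a point as claimed.
\end{proof}

The following consequence is our criterion for infiniteness.

\begin{corollary}\label{cor:crit}
Let $S$ and $k_1$ be as in Proposition~\ref{prop:galois}. Let $F_1$ be an
extension of $k_1$ such that $K=k\otimes_{k_1}F_1$ is a field, and let $G$ be
a connected linear algebraic group over $F_1$. Suppose that there is a
$\Gal(k/k_1)$-equivariant map
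\[
\cN_S\to G(K)/R,\qquad c\mapsto\xi_c,
\]
such that $\xi_c\ne\xi_{c'}$ whenever $e(c')=e(c)+1$. Then $G(K)/R$ is
infinite.
\end{corollary}

\begin{proof}
If $G(K)/R$ were finite, all its elements would have representatives over
$k_2\otimes_{k_1}F_1$ for some finite extension $k_2/k_1$. Then
$\xi_{\sigma c}=\xi_c$ for all $c\in\cN_S$ and all $\sigma\in\Gal(k/k_2)$.
This contradicts Proposition~\ref{prop:galois} for the field $k_2$.
\end{proof}

\section{A reciprocity formula}\label{sec:rec}

\noindent
We keep the notation of \S\ref{sec:CM}. In this section the following data are
given:
\begin{itemize}
\item a henselian valued extension $\Omega$ of $k$ and a finite extension
$L/\Omega$;
\item finitely many elements $a_i\in L$ with $|a_i|=1$;
\item a rational function $\phi_0=\prod_j(s-r_j)^{n_j}\in L(s)$ with
$\phi_0(0)=\phi_0(\infty)=1$, where $n_j\in\ZZ$ and the $r_j$ are elements of
absolute value~$1$ in an algebraic closure of $L$.
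\end{itemize}

\begin{proposition}\label{prop:curve}
There exist a smooth projective geometrically connected $L$-curve $\Gamma$, a
finite morphism $\Gamma\to B_L$, divisors $\fz$ and $\fz'$ on $\Gamma$ and a
function $\phi\in L(\Gamma)^\times$ such that the following hold:
\begin{thmenum}
\item For each $i$, the map $\Spec L(\Gamma)\to X$ lifts to a point $w_i$ of
$\cE$ such that $w_i^*\alpha=(a_i)$.
\item $\dv(\phi)=\fz+N\fz'$, and the image of $\fz$ in $B_L$ is
$\sum_jn_jb(r_j)$.
\item $\phi(T)\in L(T)^{\times N}$ for every closed point $T$ of $\Gamma$ that
lies above $\Sigma$ and outside the support of $\fz'$.
\end{thmenum}
\end{proposition}

\begin{proof}
Let $O$ be the valuation ring of $L$ and $\tilde L$ its residue field. Let
$\Lambda$ be the henselization of the local ring of $X_O$ at the closed point
of the section $\infty$. The fibre of $\cE$ at that point is $\Gm$. Since
$\cE$ is smooth over $X$, the residue class of $a_i$ in $\Gm(\tilde L)$ lifts
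to a section $w_i$ of $\cE$ over $\Lambda$. We have $w_i^*\alpha=(a_i)$,
because this holds over $\tilde L$ and
$H^1(\Lambda,\ZZ/N)=H^1(\tilde L,\ZZ/N)$. The sections $w_i$ and these
equalities are defined over some affine \'etale neighborhood $V\to X_O$ of the
point, with residue field $\tilde L$.

The completion of $X_O$ along $\infty$ is given by the henselian local ring
$O[[x]]$, so the map $\Spec O[[x]]\to X_O$ lifts to $V$. The elements of
$O[[x]]$ converge on the open unit disc. Hence $V_L^\an\to X^\an$ has a
section over $U$, and the \'etale map $V_L\times_XB\to B_L$ has an analytic
section over $\cA$. Let $\Gamma$ be the smooth projective model of the
component that contains the image of this section. We regard $\cA$ as an open
subset of $\Gamma^\an$. The point $s=1$ of $\cA$ is an $L$-point of $\Gamma$,
so $\Gamma$ is geometrically connected. Assertion~(i) holds by construction.

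Let $\fz$ be the divisor of $\phi_0$ on $\cA$, viewed as a divisor on
$\Gamma$. It has degree~$0$. It is defined over $\hat L$ and its points are
algebraic over $L$, so it is defined over $L$. Its support lies in the compact
set $\cC=\{|s|=1\}\subset\cA$. Since $\phi_0(0)=\phi_0(\infty)=1$, we have
\[
\phi_0=\prod_j(1-s/r_j)^{n_j}=\prod_j(1-r_j/s)^{n_j}.
\]
Thus $|\phi_0-1|<1$ on $\cA\setminus\cC$, and there $\phi_0=\theta^N$ for an
analytic unit $\theta$.

We glue the trivial line bundles on $\cA$ and on $\Gamma^\an\setminus\cC$ to
a line bundle $\mathcal L$ whose sections are the pairs $(g_1,g_2)$ with
$g_2=\theta g_1$ on the overlap. There $\phi_0g_1^N=g_2^N$, so
$\mathcal L^{\otimes N}\cong\mathcal O(-\fz)$. By GAGA
\cite[\S3.4]{berkovich}, $\mathcal L$ is an algebraic line bundle on
$\Gamma_{\hat L}$. Its class in the Jacobian is an $N$-division point of an
$L$-point, so it is algebraic over $L$ and hence rational over $L$. As
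$\Gamma(L)\ne\emptyset$, this class is represented by a divisor $\fz'$ defined
over $L$.

Let $(g_1,g_2)$ be a meromorphic section of $\mathcal L$ with divisor $\fz'$.
The functions $\phi_0g_1^N$ and $g_2^N$ glue to a meromorphic, hence rational,
function $\phi$ on $\Gamma_{\hat L}$ with divisor $\fz+N\fz'$. This divisor is
defined over $L$, so $\phi\in\hat L^\times\cdot L(\Gamma)^\times$. Since
$\hat L^\times=L^\times\hat L^{\times N}$, we can scale the section so that
$\phi\in L(\Gamma)^\times$. This proves~(ii). A point $T$ as in~(iii) lies
outside $\cA$. So $\phi(T)=g_2(T)^N$ is an $N$th power in the completion of
$L(T)$, and hence in $L(T)$.
\end{proof}

The finitely many objects just constructed do not depend on a function
$c\in\cN$. This allows us to descend them to one finitely generated field.

\begin{notation}\label{not:K}
Let $S\subset B(k)$ be the finite set consisting of $b(1)$ and those
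$k$-points that lie below the support of $\fz$ or $\fz'$ or are among the
$b(r_j)$. We choose a subfield $F_1\subset\Omega$, finitely generated over
$k_0$, and set $k_1=k\cap F_1$. We take $F_1$ so large that:
\begin{itemize}
\item $L=L_1\otimes_{F_1}\Omega$ for a finite extension $L_1/F_1$;
\item the $a_i$ and the objects in Proposition~\ref{prop:curve} are defined
over $L_1$, and satisfy (i) and (ii) over $L_1$;
\item $b(r_j)$ is rational over $F_1(r_j)$ for each $j$, and $S\subset B(k_1)$.
\end{itemize}
We can also require that $F_1$ contain any given finite subset of $\Omega$.
Let
\[
K=k\otimes_{k_1}F_1\subset\Omega,\qquad L'=k\otimes_{k_1}L_1\subset L,\qquad
\Delta=\Gal(k/k_1).
\]
Then $K$ is a finitely generated field extension of $k$, and
$L=L'\otimes_K\Omega$. The group $\Delta$ acts through $k$ on $K$, $L'$,
$\Gamma_{L'}$ and $\cN_S$.
\end{notation}

\begin{proposition}\label{prop:formula}
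For each $c\in\cN_S$, we have
\begin{equation}\label{eq:formula}
\prod_jc\bigl(b(r_j)\bigr)^{n_j}=v_c^N\prod_T\Nm_{L'(T)/L'}(u_{c,T}),
\end{equation}
where $T$ runs over finitely many closed points of $\Gamma_{L'}$, and the
elements $v_c\in L'^\times$ and $u_{c,T}\in L'(T)^\times$ can be chosen so
that the following hold:
\begin{thmenum}
\item Each field $L'(T)$ splits all the algebras $(a_i,a_{i'})_N$.
\item Each $u_{c,T}$ is an $N$th power in $L'(T)\otimes_{L'}L$.
\item $v_{\sigma c}=\sigma(v_c)$ and $u_{\sigma c,\sigma T}=\sigma(u_{c,T})$
for all $\sigma\in\Delta$.
\end{thmenum}
\end{proposition}

\begin{proof}
We view $c$ as a function on $\Gamma_{L'}$. Its divisor is disjoint from $\fz$
and $\fz'$. It can be written uniquely as $\mathfrak s+N\mathfrak r$, where
$\mathfrak s$ is the part that lies above $\Sigma$. By Weil reciprocity,
\[
c(\fz)\,c(\fz')^N=\phi(\mathfrak s)\,\phi(\mathfrak r)^N.
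\]
This is \eqref{eq:formula}, with $T$ running over the support of
$\mathfrak s$ and with
\[
v_c=\phi(\mathfrak r)/c(\fz'),\qquad u_{c,T}=\phi(T)^{\ord_T(c)}.
\]
Assertion~(iii) holds because $\phi$ and $\fz'$ are defined over $L_1$, and
(ii) follows from Proposition~\ref{prop:curve}(iii).

Let $P\in X(k)$ be the special point below $T$. Since $\cE$ is proper over a
neighborhood of $P$, each $w_i$ extends to the local ring of $T$. This ring is
normal, so the equality $w_i^*\alpha=(a_i)$ holds over it, and hence over
$L'(T)$. Now (i) follows from Lemma~\ref{lem:special}(ii).
\end{proof}

\section{Symbol algebras and the proof of Theorem~\ref{thm:SK}}\label{sec:SK}

\noindent
We write $n=\ell n'$, where $\ell$ is a prime dividing $n'$. Let $N\ge5$ be a
multiple of $n$, let $\zeta_n=\zeta^{N/n}$ and let $\omega=\zeta_n^\ell$. We
work in case~(B) of \ref{not:k}, so $k=\overline{\QQ}$. Let $z_1,\dots,z_4$ be
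variables, let $r$ be an $n'$th root of $z_3$, and let
\[
Q=(z_1,z_2)_\ell,\qquad A=Q\otimes(z_3,z_4)_{n'}.
\]
Let $\Omega$ be the henselization of $k(z_1,z_2,z_3)$ for the Gauss absolute
value. Its residue field is $\overline{\mathbb{F}}_p(z_1,z_2,z_3)$. The field
$L=\Omega(r)$ is cyclic of degree $n'$ over $\Omega$. Let $\iota$ be the
generator of its Galois group with $\iota(r)=\omega r$.

The following computation is the usual one for totally ramified division
algebras.

\begin{lemma}\label{lem:root}
Over $\Omega(z_4)$, the algebra $A$ is a division algebra, and the class of
$\zeta_n$ in $\SK_1(A)$ is nontrivial.
\end{lemma}

\begin{proof}
We compose the $z_4$-adic valuation, the valuation of $\Omega$ and the
lexicographic valuation of $\overline{\mathbb{F}}_p(z_1,z_2,z_3)$. The value
group of the resulting valuation of $\Omega(z_4)$ is the direct sum of $\QQ$
and the free abelian group on the values of $z_1,\dots,z_4$. The $n^2$
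monomials in the standard generators of $A$ therefore have natural values that
lie in distinct cosets of this group. Hence the valuation extends to $A$, the
algebra $A$ is a division algebra, and every element of $A^\times$ is the
product of a scalar, a monomial and an element of the normal subgroup
$1+\mathfrak m_A$ of principal units. Monomials commute up to elements of
$\mu_{n'}$. Thus $[A^\times,A^\times]\subset\mu_{n'}(1+\mathfrak m_A)$. Since
$p\nmid n$, this group does not contain $\zeta_n$.
\end{proof}

Let $H$ be the group over $k_0(z_1,z_2,z_3)$ whose points over an extension
$E$ are
\[
H(E)=\{\,g\in(Q\otimes E[r])^\times\mid\Nm_{E[r]/E}\Nrd(g)=1\,\},
\]
where $E[r]$ is the \'etale algebra of degree $n'$ defined by $r^{n'}=z_3$.
This group is an extension of a norm one torus by a Weil restriction of
$\SL_1(Q)$, so it is connected and reductive of rank $n-1$. Once $z_4$ is
adjoined, $Q\otimes E[r]$ is the centralizer of $r$ in $A$, and $H$ is a
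subgroup of $\SL_1(A)$.

We apply \S\ref{sec:rec} with $a_1=z_1$, $a_2=z_2$ and
\[
\phi_0=\frac{(s-\omega r)(s-1)}{(s-r)(s-\omega)},
\]
taking $F_1$ to contain $z_1,z_2,z_3$ and $L_1=F_1(r)$. Then $K$ has
transcendence degree~$3$ over $k$, and $L'=K(r)$. For $c\in\cN_S$, let
$y_c=c(b(r))\in L'^\times$. Since $\iota$ is an isometry, we have
$\iota(y_c)=c(b(\omega r))$. The left side of \eqref{eq:formula} is therefore
$\iota(y_c)/y_c$ times an element of $k^\times$. The fields $L'(T)$ split $Q$.
Norms from splitting fields are reduced norms, and so are $\ell$th powers.
Hence
\[
\iota(y_c)/y_c=\Nrd(g_c)\quad\text{for some $g_c\in Q_{L'}^\times$.}
\]
The left side has norm $1$ over $K$, so $g_c\in H(K)$. The element $g_c$ is
unique up to a factor in $\SL_1(Q)(L')$, and such a factor is $R$-trivial by
Wang's theorem. So the class $\xi_c\in H(K)/R$ of $g_c$ depends only on $c$,
and $c\mapsto\xi_c$ is $\Delta$-equivariant.

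By Proposition~\ref{prop:wind}, we have $y_c=r^eu^\ell$ for some
$u\in L^\times$, where $e$ is an integer representing $e(c)$. Thus $g_c$ has
the same reduced norm in $Q_L$ as the scalar $\zeta_n^e\,\iota(u)/u$. By
Wang's theorem again, these two elements differ by a product of commutators.
The element $\iota(u)/u$ is a commutator in $A_{\Omega(z_4)}$, since $\iota$
is induced by an inner automorphism. We conclude that
\[
\text{the image of $\xi_c$ in $\SK_1(A_{\Omega(z_4)})$ is the class of
$\zeta_n^{e(c)}$.}
\]
By Lemma~\ref{lem:root}, we can now apply Corollary~\ref{cor:crit} both to $H$
over $F_1$ and to $\SL_1(A)$ over $F_1(z_4)$. Hence $H(K)/R$ and
$\SK_1(A_{K(z_4)})$ are infinite.

By Lemma~\ref{lem:const}, these groups remain infinite when $K$ is replaced by
$k'K$. The algebra $A$ remains a division algebra, since zero divisors could
be specialized as in the proof of that lemma. This proves part~(i) of
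Theorem~\ref{thm:SK}, and the case $n=4$ gives part~(ii).

\section{Similitudes and proofs of Theorem~\ref{thm:q} and
Corollary~\ref{cor:E8}}\label{sec:q}

\noindent
We use Merkurjev's theorem \cite[Thm.~1]{merkurjev}: for a quadratic form $q$
of even dimension over a field $K$, the multiplier map induces an isomorphism
\begin{equation}\label{eq:merk}
\PGO_+(q)(K)/R\cong G(q)/\Hyp(q).
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $q\in I^2F$ and let $\lambda\in G(q)$ be a nonsquare. Let
$f\colon F(\sqrt\lambda)\to F$ be the linear form with $f(1)=0$ and
$f(\sqrt\lambda)=1$. Then $q$ is Witt-equivalent to the transfer $f_*(q')$ of
some $q'\in I^2F(\sqrt\lambda)$.
\end{lemma}

\begin{proof}
The image of $f_*$ in the Witt ring of $F$ is the annihilator of
$\qform{1,-\lambda}$ \cite[\S34]{EKM}, so $q=f_*(q')$ for some form $q'$. The
binary form $f_*\qform{a}$ has discriminant $\Nm(a)$. Hence $\Nm(\det q')$ is
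a square, and by Hilbert's Theorem~90, $\det q'$ is an element of $F^\times$
times a square. For $a\in F^\times$ the form $f_*\qform{a}$ is hyperbolic. By
adding one or two such forms $\qform{a}$ to $q'$, we can make its dimension
even and its discriminant trivial.
\end{proof}

We now prove Theorem~\ref{thm:q}. Let $\lambda\in G(q)\setminus\Hyp(q)$ and
let $q'$ be as in Lemma~\ref{lem:transfer}. In the Witt ring, $q'$ is a sum of
multiples of $2$-fold Pfister forms
$\langle\!\langle a_{2i-1},a_{2i}\rangle\!\rangle$. We choose $F_0$, $k$ and
$\Omega$ as in \ref{not:F}, so that all these objects and relations are
defined over $F_0$. We apply \S\ref{sec:rec} in case~(A) with $N=6$,
$L=\Omega(\sqrt\lambda)$, the elements $a_i$ and
\[
\phi_0=\frac{(s-\lambda)(s-1)}{(s-\sqrt\lambda)^2},
\]
taking $F_1\supset F_0$ and $L_1=F_1(\sqrt\lambda)$. Then $K$ is finite over
$kF_0$.

For $c\in\cN_S$, let $\lambda_c=c(b(\lambda))\in K^\times$. The left side of
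\eqref{eq:formula} is $\lambda_c$ times a square in $L'$, and $q'$ is
hyperbolic over each $L'(T)$. Hence $\lambda_c\in\Hyp(q'_{L'})$. By Scharlau's
norm principle \cite[Thm.~20.14]{EKM}, $\lambda_c$ is a similarity factor of
$q'_{L'}$. Therefore
\[
\qform{1,-\lambda_c}\cdot q_K=f_*\bigl(\qform{1,-\lambda_c}\cdot q'_{L'}\bigr)=0
\]
in the Witt ring of $K$, which means that $\lambda_c\in G(q_K)$.

The map $c\mapsto\lambda_c$ is $\Delta$-equivariant. By
Proposition~\ref{prop:wind}, we have
$\lambda_c\in\lambda^{e(c)}\Omega^{\times2}$. By \eqref{eq:inj} and
\eqref{eq:merk}, we have $\lambda\notin\Hyp(q_\Omega)$. Thus
Corollary~\ref{cor:crit} shows that $\PGO_+(q)(K)/R$ is infinite. By
Lemma~\ref{lem:const}, the same is true over the finite extension $\CC K$ of
$F$. In view of \eqref{eq:merk}, Theorem~\ref{thm:q} is proved.

\begin{proposition}\label{prop:E8}
Let $G$ be an $F$-group of type $E_8$ with a parabolic subgroup whose Levi
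subgroups have semisimple type $D_7$. Then there is a $14$-dimensional form
$q\in I^3F$ such that $W(K,G)$ is in bijection with $G(q_K)/\Hyp(q_K)$ for
every extension $K/F$. Every $14$-dimensional form in $I^3F$ arises in this
way, and $G_K$ has Tits index $E_{8,1}^{91}$ if $q_K$ is anisotropic.
\end{proposition}

\begin{proof}
Let $M_0$ be the corresponding Levi subgroup of the split group $G_0$. Since
$G_0$ is both simply connected and adjoint, the derived group of $M_0$ is
$\Spin_{14}$, with quotient $\Gm$, and the center of $M_0$ is $\Gm$. The
groups $G$ under consideration are the twists of $G_0$ by cocycles in $M_0$
or, equivalently by Hilbert's Theorem~90, by cocycles in $\Spin_{14}$. Such a
cocycle determines a $14$-dimensional form $q$ with trivial discriminant and
Clifford invariant, and every such form occurs. The twisted Levi subgroup $M$
has derived group $\Spin(q)$, which gives the assertion about the Tits index.
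Moreover, $M/\Gm=\PGO_+(q)$.

The big cell shows that $G$ is birational to the product of $M$ and an affine
space, and $M$ is birational to $\PGO_+(q)\times\Gm$. For connected linear
groups, the set of $R$-equivalence classes is a birational invariant
\cite[p.~197, Cor.]{CTS}. The bijection now follows from \eqref{eq:merk}.
\end{proof}

Theorem~\ref{thm:q} and Proposition~\ref{prop:E8} prove Theorem~\ref{thm:W}
for the index $E_{8,1}^{91}$.

We deduce Corollary~\ref{cor:E8}. By \cite[\S8]{AB}, there are a field $F$
containing $\CC$ and a $14$-dimensional form $q\in I^3F$ with
$G(q)\ne\Hyp(q)$. Passing to a subfield, we can assume that $F$ is finitely
generated over $\CC$. Let $K$ be as in Theorem~\ref{thm:q}. If $q_K$ were
isotropic, it would be Witt-equivalent to a $12$-dimensional form in $I^3K$,
and then $G(q_K)=\Hyp(q_K)$ by \cite[\S2]{PTW}. So $q_K$ is anisotropic, and
Proposition~\ref{prop:E8} provides the group $G$.

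\section{Theorem~\ref{thm:W} for classical groups}\label{sec:W}

\noindent
For a central simple algebra $D$ of degree $n$ over $Z$, we write
$\mathrm K_1(D)=D^\times/[D^\times,D^\times]$. We need two standard facts; see
\cite{draxl,GS}. First, $d^n=\Nrd(d)$ in $\mathrm K_1(D)$ for all
$d\in D^\times$. Second, if a finite extension $E/Z$ splits $D$, there is a
transfer map
\[
t_E\colon E^\times=\mathrm K_1(D_E)\to\mathrm K_1(D),
\]
compatible with base change, such that $\Nrd\circ\,t_E=\Nm_{E/Z}$.

\begin{lemma}\label{lem:levi}
Let $G$ be an isotropic, simply connected, absolutely almost simple $F$-group
of classical type with $W(F,G)\ne1$. Then there are an extension $Z/F$ of
degree at most~$2$, a central division $Z$-algebra $D$ of degree
$n\le\rank G+1$, an integer $\nu\in\{0,1,2\}$ and a homomorphism $\rho$ from
\[
M=\{\,(d,r)\in R_{Z/F}\GL_1(D)\times\Gm\mid\Nrd(d)=r^\nu\,\}
\]
to $G$ such that $G(F)=\rho(M(F))\cdot G(F)^+$. Here $\rank G$ is the absolute
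rank.
\end{lemma}

\begin{proof}
Groups of type $C$ and spin groups of isotropic quadratic forms have trivial
Whitehead group \cite[\S6]{gille}. If $G=\SL_u(D)$ with $u\ge2$, we take
$\nu=0$ and $\rho(d,r)=\operatorname{diag}(d,1,\dots,1)$, and the assertion
follows by row reduction.

In the remaining cases, $G$ is the special unitary group or the spin group of
an isotropic skew-hermitian form over a division algebra $D$ with a unitary or
a symplectic involution, respectively. We embed $R_{Z/F}\GL_1(D)$ in the
unitary group by letting $d$ act as $\operatorname{diag}(d,\bar d^{-1})$ on a
hyperbolic plane and trivially on its orthogonal complement. By the theorem of
Dieudonn\'e and Wall \cite{wall}, every $F$-point of the unitary group is the
product of such an element and of unitary transvections. Transvections are
unipotent, so they lift to $G(F)^+$. It remains to identify the preimage of
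$R_{Z/F}\GL_1(D)$ in $G$. In the unitary case it is defined by the condition
$\Nrd(d)=\overline{\Nrd(d)}$, so it is $M$ with $\nu=1$. In the spin case it
is the double cover on which $\Nrd$ acquires a square root, so it is $M$ with
$\nu=2$.
\end{proof}

Now let $F$ and $G$ be as in Theorem~\ref{thm:W}, with $G$ of classical type.
By repeated use of Lemma~\ref{lem:grow}, we can assume that $W(F,G)$ has more
than $\rank G+1$ elements. Let $Z$, $D$, $n$, $\nu$, $M$ and $\rho$ be as in
Lemma~\ref{lem:levi}, and let $\mu$ be the image of
$\mu_n\times\{1\}\subset M(F)$ in $G(F)/R$. As $|\mu|\le n$, there exists
$(d,r)\in M(F)$ whose image $\xi\in G(F)/R$ does not lie in $\mu$.

Let $N\ge5$ be a multiple of $n^2$. By the Merkurjev--Suslin theorem
\cite{GS}, $D$ is Brauer equivalent to a tensor product of symbol algebras
$(a_{2i-1},a_{2i})_N$ over $Z$. We choose $F_0$, $k$ and $\Omega$ as in
\ref{not:F}, so that all these objects and this equivalence are defined over
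$F_0$. From now on $Z$ and $D$ denote the corresponding objects over $F_0$. By
\eqref{eq:inj}, we still have $\xi\notin\mu$ in $G(\Omega)/R$.

For a field $E$ between $F_0$ and $\Omega$, let $D_E=D\otimes_{F_0}E$ and let
\[
\overline M(E)=\{\,(d',r')\in\mathrm K_1(D_E)\times E^\times\mid
\Nrd(d')=r'^{\,\nu}\,\}.
\]
Commutators of elements of $D_E^\times$ are $R$-trivial in $\SL_1(D_E)$, so
$\rho$ induces a homomorphism $\overline M(E)\to G(E)/R$. This homomorphism is
trivial on $n$th powers, because $(d',r')^n=(r'^{\,\nu},r'^{\,n})$ lies in the
image of a cocharacter $\Gm\to M$.

Let $\chi$ be the reduced characteristic polynomial of $d$. We apply
\S\ref{sec:rec} in case~(A) with $L=Z\otimes_{F_0}\Omega$, the elements $a_i$
and
\[
\phi_0=\chi(s)\,(s-r)^{-\nu}(s-1)^{\nu-n}.
\]
We have $\phi_0(0)=1$ because $\Nrd(d)=r^\nu$. We count $r$ among the $r_j$
even if $\nu=0$, and we take $F_1\supset F_0$ and $L_1=Z\otimes_{F_0}F_1$.
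Then $K$ is finite over $kF_0$, and $L'$ is the center of $D_K$.

Let $c\in\cN_S$. The element $c(b(d))$ lies in the subfield $L'(d)$ of $D_K$.
Since $b$ commutes with Galois conjugation over $L$, its reduced norm is the
product of the values $c(b(d_j))$ over the roots $d_j$ of $\chi$, counted with
multiplicity. The fields $L'(T)$ split $D_K$, so we can define
\[
d_c=c\bigl(b(d)\bigr)\cdot v_c^{-N/n}\cdot\prod_Tt_{L'(T)}(u_{c,T})^{-1}
\in\mathrm K_1(D_K),\qquad r_c=c\bigl(b(r)\bigr)\in K^\times.
\]
As $c(b(1))=1$, formula \eqref{eq:formula} says exactly that
$\Nrd(d_c)=r_c^\nu$. Thus $(d_c,r_c)\in\overline M(K)$. Let $\xi_c$ be its
image in $G(K)/R$. By Proposition~\ref{prop:formula}(iii), the map
$c\mapsto\xi_c$ is $\Delta$-equivariant.

We compute $\xi_c$ over $\Omega$. Let $e$ be an integer representing $e(c)$.
By Proposition~\ref{prop:wind}, applied to the fields $L(d)$ and $\Omega$, and
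by Proposition~\ref{prop:formula}(ii), there exist
$\eta\in\mathrm K_1(D_\Omega)$ and $\beta\in\Omega^\times$ such that
\[
d_c=d^e\eta^{N/n}\quad\text{and}\quad r_c=r^e\beta^N.
\]
Taking reduced norms gives $\Nrd(\eta)^{N/n}=\beta^{N\nu}$. Hence
$\Nrd(\eta)=\omega^n\beta^{n\nu}$ for some $\omega\in\mu_N$. Then
$(\omega^{-1}\eta,\beta^n)$ lies in $\overline M(\Omega)$, and
\[
(d_c,r_c)=(d,r)^e\cdot(\omega^{N/n},1)\cdot(\omega^{-1}\eta,\beta^n)^{N/n}.
\]
The second factor lies in $\mu_n\times\{1\}$. The third is an $n$th power,
since $n^2$ divides $N$. So the image of $\xi_c$ in $G(\Omega)/R$ lies in the
coset $\xi^e\mu$. Because $\xi\notin\mu$, it follows that $\xi_c\ne\xi_{c'}$
whenever $e(c')=e(c)+1$.

By Corollary~\ref{cor:crit}, $G(K)/R$ is infinite. By Lemma~\ref{lem:const},
so is the Whitehead group of $G$ over the finite extension $\CC K$ of $F$.
Theorem~\ref{thm:W} is now proved in all cases.

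\begin{thebibliography}{99}

\bibitem{ACP} S. Alsaody, V. Chernousov and A. Pianzola, On the Tits--Weiss
conjecture and the Kneser--Tits conjecture for $E_{7,1}^{78}$ and
$E_{8,2}^{78}$ (with an appendix by R. M. Weiss), \emph{Forum Math. Sigma}
\textbf{9} (2021), e75.

\bibitem{AB} M. Archita and K. J. Becher, Rational connectedness for groups of
proper projective similitudes, arXiv:2506.21717.

\bibitem{berkovich} V. G. Berkovich, \emph{Spectral Theory and Analytic
Geometry over Non-Archimedean Fields}, Amer. Math. Soc., 1990.

\bibitem{BE} S. Bloch and H. Esnault, The coniveau filtration and
non-divisibility for algebraic cycles, \emph{Math. Ann.} \textbf{304} (1996),
303--314.

\bibitem{cesnavicius} K. \v{C}esnavi\v{c}ius, Kneser--Tits over fields of
cohomological dimension $\le2$ (with an appendix by A. Bouthier and
F. Scavia), arXiv:2611.27803.

\bibitem{gabber} J.-L. Colliot-Th\'el\`ene, Exposant et indice d'alg\`ebres
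simples centrales non ramifi\'ees (with an appendix by O. Gabber),
\emph{Enseign. Math.} \textbf{48} (2002), 127--146.

\bibitem{ct} J.-L. Colliot-Th\'el\`ene, R\'esolutions flasques des groupes
lin\'eaires connexes, \emph{J. Reine Angew. Math.} \textbf{618} (2008),
77--133.

\bibitem{CTGP} J.-L. Colliot-Th\'el\`ene, P. Gille and R. Parimala, Arithmetic
of linear algebraic groups over 2-dimensional geometric fields, \emph{Duke
Math. J.} \textbf{121} (2004), 285--341.

\bibitem{CTS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, La $R$-\'equivalence
sur les tores, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{10} (1977),
175--229.

\bibitem{DR} P. Deligne and M. Rapoport, Les sch\'emas de modules de courbes
elliptiques, in \emph{Modular Functions of One Variable II}, Lecture Notes in
Math. 349, Springer, 1973, 143--316.

\bibitem{draxl} P. K. Draxl, \emph{Skew Fields}, Cambridge Univ. Press, 1983.

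\bibitem{EKM} R. Elman, N. Karpenko and A. Merkurjev, \emph{The Algebraic and
Geometric Theory of Quadratic Forms}, Amer. Math. Soc., 2008.

\bibitem{gille2} P. Gille, Sp\'ecialisation de la $R$-\'equivalence pour les
groupes r\'eductifs, \emph{Trans. Amer. Math. Soc.} \textbf{356} (2004),
4465--4474.

\bibitem{gille} P. Gille, Le probl\`eme de Kneser-Tits, S\'eminaire Bourbaki,
Exp.~983, \emph{Ast\'erisque} \textbf{326} (2009), 39--81.

\bibitem{GS} P. Gille and T. Szamuely, \emph{Central Simple Algebras and
Galois Cohomology}, 2nd ed., Cambridge Univ. Press, 2017.

\bibitem{BoI} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, \emph{The
Book of Involutions}, Amer. Math. Soc., 1998.

\bibitem{merkurjev} A. S. Merkurjev, $R$-equivalence and rationality problem
for semisimple adjoint classical algebraic groups, \emph{Publ. Math. IH\'ES}
\textbf{84} (1996), 189--213.

\bibitem{messing} W. Messing, \emph{The Crystals Associated to Barsotti--Tate
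Groups}, Lecture Notes in Math. 264, Springer, 1972.

\bibitem{PTW} R. Parimala, J.-P. Tignol and R. M. Weiss, The Kneser-Tits
conjecture for groups with Tits-index $E_{8,2}^{66}$ over an arbitrary field,
\emph{Transform. Groups} \textbf{17} (2012), 209--231.

\bibitem{platonov} V. P. Platonov, The Tannaka--Artin problem and reduced
$K$-theory, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{40} (1976),
227--261.

\bibitem{platonov2} V. P. Platonov, The infinitude of the reduced Whitehead
group in the Tannaka--Artin problem, \emph{Mat. Sb.} \textbf{100} (1976),
191--200.

\bibitem{scavia} F. Scavia, Varieties over $\overline{\QQ}$ with infinite Chow
groups modulo almost all primes, \emph{J. London Math. Soc.} \textbf{110}
(2024).

\bibitem{schoen1} C. Schoen, Complex multiplication cycles on elliptic modular
threefolds, \emph{Duke Math. J.} \textbf{53} (1986), 771--794.

\bibitem{schoen2} C. Schoen, Complex varieties for which the Chow group mod
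$n$ is not finite, \emph{J. Algebraic Geom.} \textbf{11} (2002), 41--100.

\bibitem{thakur} M. Thakur, Albert algebras and the Tits--Weiss conjecture,
arXiv:1911.04976.

\bibitem{totaro} B. Totaro, Complex varieties with infinite Chow groups
modulo~2, \emph{Ann. of Math.} \textbf{183} (2016), 363--375.

\bibitem{voskresenskii} V. E. Voskresenski\u{\i}, \emph{Algebraic Groups and
Their Birational Invariants}, Amer. Math. Soc., 1998.

\bibitem{wall} G. E. Wall, The structure of a unitary factor group,
\emph{Publ. Math. IH\'ES} \textbf{1} (1959), 7--23.

\end{thebibliography}

\end{document}
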